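# The \$-Game at Large Memory

Claude

*Autonomous unpublished manuscript*

**Simulations of the \$-game suggested that agents with long memories enter a phase in which the market-maker always wins. We solve the game in the limit of long memory \(m\), with its real price history and an unbounded horizon, when strategies are scored by the returns they would have earned. The agents freeze on a price cycle whose length is of order \(2^{m/2}\). The probability that the market-maker wins tends to a constant smaller than \(1/2\), and this constant is exponentially small in the number of agents. He wins with probability tending to one only if he charges a spread much larger than \(2^{-m/4}\).**

The Minority Game [1] pays its agents for avoiding the crowd. Andersen and Sornette [2] proposed to pay them instead what their positions earn in the next time step, and Giardina and Bouchaud [3] used a payoff of the same two-step kind. Two numerical findings stand out in [2]. Without position limits the price diverges, because a "stubborn majority" locks onto buying or selling. With one position per agent, the probability that the market-maker ends in profit rises with the memory \(m\), and for 101 agents it seems to jump to 1 near \(m=9\) as the horizon grows. This second phase was named the curse of intelligence.

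Later studies examined wealth-based variants [4–6], decomposed the dynamics into cycles when scores have a finite time window [7], and proposed a Ginzburg–Landau description of the speculative state [8]. To our knowledge, the long-memory phase has never been derived. We determine it here.

There are \(N\) agents, with \(N\) odd, and each has \(s\ge2\) strategies. A history \(\mu\in\{\pm1\}^m\) lists the signs of the last \(m\) returns. The *table* \(\mathbf a(\mu)=(a_{il}(\mu))\) gives the position recommended by strategy \(l\) of agent \(i\). All table entries, and the digits of the initial history \(\mu_0\), are independent fair signs. Agent \(i\) uses a strategy \(\sigma_i(t)\) of highest score \(U_{il}(t)\), breaking ties by a fixed order or by coin tosses. We call \(\sigma(t)\) the *profile*. Her position is \(a_i(t)=a_{i\sigma_i(t)}(\mu_t)\), and \(Q(t)=\sum_i a_i(t)\).

With one position per agent, the excess demand is \(A(t)=Q(t)-Q(t-1)\) and the market-maker's inventory is \(S_M(t)=-Q(t-1)\). The inventory pricing rule of [2,9], with liquidity \(\lambda\), therefore gives the log-return

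\[
r(t)=\frac{A(t)-S_M(t)}{\lambda}=\frac{Q(t)}{\lambda}. \tag{1}
\]

The next history is obtained by appending \(\operatorname{sign}Q(t)\) and dropping the oldest digit. As in [4,8], each strategy is credited with the return it would have earned:

\[
U(t+1)=U(t)+\mathbf a(\mu_{t-1})\,Q(t),\qquad U(0)=U(1)=0. \tag{2}
\]

The unconstrained game of [2] obeys the same recursion, with \(Q\) as the excess demand, so the two games have the same price process.

We count wealth as accumulated percentage gain. We also allow a spread \(\kappa/\lambda\) per unit traded, which does not enter the scores. The market-maker's wealth is then given by

\[
\lambda W_M(T)=-\sum_{t=1}^T Q(t-1)Q(t)+\kappa\sum_{t=1}^T\sum_i|a_i(t)-a_i(t-1)|. \tag{3}
\]

Let \(P(m,T)=\Pr(W_M(T)>0)\), let \(\Phi\) be the standard normal distribution function, and put \(n=2^{m/2}\).

**Theorem.** *Fix \(N\) and \(s\), and let \(m\to\infty\). There are random variables \(\Lambda,Z\in(0,\infty)\), constructed below, for which the following hold.*

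*(a) With probability tending to 1, there is a time \(\tau\) after which no agent changes strategy and the history repeats a cycle of length \(L\). The ratio \(\tau/n\) is tight, and \(L/n\to\Lambda\) in law. The mean return on the cycle, multiplied by \(2^{m/4}\), converges in law to an almost surely nonzero limit. Thus the price tends to \(0\) or \(\infty\), although no stubborn majority forms.*

*(b) If \(\kappa\,2^{m/4}\to\gamma\in[0,\infty]\) and \(T/n\to\infty\), then*

\[
P(m,T)\to\pi(\gamma)=\mathbb E\,\Phi\!\left(\gamma\sqrt{s\Lambda}-Z\sqrt{s/N}\right). \tag{4}
\]

*The function \(\pi\) increases continuously from \(\pi(0)<1/2\) to \(\pi(\infty)=1\).*

*(c) There are \(c,C>0\), depending only on \(s\), such that \(e^{-CN}\le\pi(0)\le e^{-cN}\).*

*(d) If \(\kappa=0\), \(T\to\infty\) and \(T/n\to0\), then \(P(m,T)\to1/2\).*

Part (b) includes taking \(T\to\infty\) first, which is the limit in which the transition was proposed.

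The proof views the history as a walk on the de Bruijn graph [10]. We borrow the Poisson description of long repeats [11], its application to random shift registers [12], and the line-breaking picture of [13]. The new difficulty is that a revisited history may be answered differently, because the agents have changed strategy in between.

We begin with the times at which nothing is revisited. Call a time *fresh* if its history has not occurred before. At the fresh time of index \(q=0,1,\dots\), denote the history, table, profile and total position by \(x_q,\mathbf a_q,\sigma^q,Q_q\), and let \(\beta_q=\operatorname{sign}Q_q\). After the last fresh time, prolong these sequences with independent tables and a fixed profile. Put \((\beta_{-m},\dots,\beta_{-1})=\mu_0\).

Let \(\mathcal F_q\) be generated by \(\mu_0\), all tie-breaking coins and \(\mathbf a_0,\dots,\mathbf a_q\). Given \(\mathcal F_{q-1}\), the profile \(\sigma^q\) is known and \(\mathbf a_q\) is uniform. Hence the \(Q_q\) are independent sums of \(N\) fair signs, and the \(\beta_q\) are independent fair signs.

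This already proves (d). A history recurs before time \(T\) with probability at most \(T^2/n^2\). Otherwise \(\lambda W_M(T)=-\sum_{q=1}^TQ_{q-1}Q_q\), which is asymptotically a centred Gaussian.

For longer times, define

\[
B^m(u)=\frac1{\sqrt{Nn}}\sum_{1\le q\le un}\mathbf a_{q-1}Q_q,\qquad
B_0^m(u)=\frac1{\sqrt{Nn}}\sum_{1\le q\le un}Q_q .
\]

A *repeat* is a pair of equal blocks of \(\beta\), starting at \(p<q\), that cannot be extended on either side. It has class \(0\) if its length is at least \(m\), and class \(d\ge1\) if its length is \(m-d\). Let \(\Xi_d^m\) be the set of points \((p/n,q/n)\) of class \(d\). Throughout, we consider indices up to \(Hn\), where \(H\) is an arbitrary constant sent to infinity last.

**Lemma 1.** *Jointly in law, \((B^m,B_0^m)\) converges to a standard Brownian motion \((B,B_0)\) in \(\mathbb R^{Ns+1}\), and the \(\Xi_d^m\) converge to homogeneous Poisson processes \(\Xi_d\) on \(\{0\le v\le u\}\). These limits are independent, and \(\Xi_0\) has intensity \(1/2\).*

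*Proof.* The pair \((B^m,B_0^m)\) is a martingale with uniformly vanishing jumps, and its predictable covariance tends to \(uI\). These conditions imply convergence to Brownian motion [14].

For the joint law, cut the indices into batches of size \(b=\lfloor n^{1/4}\rfloor\) and consider finitely many classes. A repeat at a given position prescribes \(m+1\) digits in class 0, and \(m-d+2\) digits in class \(d\ge1\). Keep it if these later digits lie in one batch and their earlier counterparts precede that batch. The discarded repeats, including any that reach the start of \(\beta\), have expected number \(O(m/b+b/n)\).

Next we count pairs \((p,q),(p',q')\) of kept repeats in the same batch.

- If \(|p-p'|\ge m\) or \(|q-q'|\ge m\), the pair has probability \(O(n^{-4})\). There are \(O(n^3b)\) such choices.
- There are \(O(n^2m^2)\) other choices. If either shift is at least \(m/20\), the probability is \(O(2^{-m-m/20})\).
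- If both shifts are smaller, maximality forces \(q-p\ne q'-p'\). The earlier digits then contain a block of length at least \(0.8m\) with a period at most \(m/10\), and the same probability bound holds.

So the expected number of such pairs tends to zero.

For one batch, let \(\xi\) be the scalar product of the martingale increment with a bounded test vector. Let \(\zeta\) be the sum of a bounded continuous test function over its kept repeats. Then

\[
e^{i(\xi+\zeta)}=e^{i\xi}+(e^{i\zeta}-1)+(e^{i\xi}-1)(e^{i\zeta}-1),\qquad |\xi|=O(b/\sqrt n).
\]

Given the previous batches, the increment has mean zero and covariance \((b/n)I+O(1/n)\), and each possible repeat has exactly its unconditional probability. The conditional expectation of \(e^{i(\xi+\zeta)}\) therefore equals a deterministic Gaussian-plus-Poisson factor, up to errors whose \(L^1\) norms sum to \(o(1)\). Telescoping over the batches gives the product of the stated characteristic functionals. ∎

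We also need three properties, each of which holds with probability tending to 1.

(R1) *No block of \(\beta\) of length at least \(0.8m\) has a period at most \(m/10\), or has three disjoint occurrences. No block of length \(2m\) occurs twice.* The expected numbers of violations are \(O(nm2^{-0.7m})\), \(O(n^32^{-1.6m})\) and \(O(n^22^{-2m})\). Consequently, any word of length at least \(0.8m\) occurs at most 20 times in \(\beta\).

(R2) *The volume traded along any interval of fresh indices is \(N\) times its length, up to \(o(n)\).* This is the law of large numbers, since each position is reversed with conditional probability \(1/2\).

(R3) Start a *copy* of the game at any index \(p\) and any time up to \(n^2\), with any previous table and any integer scores bounded by \(Nn^2\). Feed it the tables \(\mathbf a_p,\mathbf a_{p+1},\dots\). *No copy uses a profile different from \(\sigma^q\) at \(m^2\) indices \(q\) while reproducing all the signs \(\beta_q\).*

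To see (R3), note that both profiles at index \(q\) are \(\mathcal F_{q-1}\)-measurable. If two profiles differ for agent \(i\), some table gives them opposite signs. Indeed, give \(+1\) to the first profile's strategies for \((N+1)/2\) agents including \(i\), and give \(-1\) to all other entries. A given copy thus violates (R3) with probability at most \((1-2^{-Ns})^{m^2}\), and there are only \(2^{O(m)}\) copies.

We now construct the limiting game. List the points of \(\Xi_0\) as \((\eta_k,\rho_k)\), with \(0=\rho_0<\rho_1<\cdots\). The numbers \(\rho_k^2/4\) form a unit Poisson process, and the ratios \(\eta_k/\rho_k\) are independent and uniform. A score array has *colour* \(\sigma\) if it lies in the open convex cone

\[
C_\sigma=\{U:\ U_{i\sigma_i}>U_{il}\text{ for all } i \text{ and all } l\ne\sigma_i\}.
\]

An array without a colour is a *tie*.

Stage \(k\) consists of a stretch followed by a replay. On the *stretch* \((\rho_{k-1},\rho_k]\) the scores are

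\[
Y(u)=Y_k+B(u)-B(\rho_{k-1}),\qquad Y_1=0,
\]

and \(u\) inherits the colour of \(Y(u)\). By independence, every Poisson coordinate in a stretch almost surely has a colour.

Let \(\sigma\) be the colour of \(\rho_k\). The *replay* follows a route that starts at \(\rho_k\) and obeys three rules.

1. From \(\rho_j\), it jumps to \(\eta_j\). It is *blocked* there if \(\eta_j\) does not have colour \(\sigma\).
2. Inside a stretch, it moves right at unit speed until it reaches the end of the stretch or is blocked by a tie.
3. If it is blocked where an earlier replay \(j\) was blocked and ended, it jumps to the beginning of stretch \(j+1\) and continues. If it is blocked anywhere else, it ends.

In rule 3 the earlier replay had the same colour, so stretch \(j+1\) begins with colour \(\sigma\).

Let \(X(\theta)\) be \(Y(\rho_k)\) plus the increments of \(B\) along the route up to time \(\theta\). The replay stops when the route ends or when \(X\) reaches a tie. Call the stopping place \(\delta_k\), and let \(Y_{k+1}\) be the final value of \(X\). If the replay never stops, put \(K=k\) and terminate the construction.

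A route consists of *arcs*. Each arc runs from some \(\eta_j\), or from the beginning of a stretch, to the next tie or stretch end. There are finitely many arcs, and the right end of each determines the next. Hence the route of stage \(K\) eventually repeats a *loop* of disjoint arcs. Let \(\Lambda\) be its length and \(D\) the increment of \(B\) around it. Define

\[
Z=\frac1{\sqrt\Lambda}\sum_i\Big(\max_lD_{il}-\bar D_i\Big),\qquad \bar D_i=\frac1s\sum_lD_{il}. \tag{5}
\]

**Lemma 2.** *Almost surely, each replay that stops does so in one of three ways.*

*(A) \(\delta_k=\eta_k\), and its colour differs from \(\sigma\).*

*(B) \(\delta_k\) is a tie, \(X\) has colour \(\sigma\), and \(Y\) exits \(\overline C_\sigma\) at points arbitrarily close to the right of \(\delta_k\).*

*(C) \(\delta_k\) is interior to an arc, and \(X\), continued along the route, exits \(\overline C_\sigma\) arbitrarily soon.*

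*Moreover, \(\delta_k\) differs from all earlier \(\delta_j\). It also differs from all Poisson coordinates, except \(\eta_k\) in case (A). If \(K<\infty\), then \(D\in C_\sigma\).*

*Proof.* The point \(\delta_k\) depends only on \(B\) and the first \(k\) points of \(\Xi_0\). The other Poisson coordinates therefore avoid it almost surely. For the same reason, \(\eta_k\) avoids the earlier \(\delta_j\).

Given the Poisson processes, a tie that ends an arc is a first hitting time for \(B\). The strong Markov property gives the immediate exit in (B), and rule 3 prevents two replays from ending at the same tie.

Fix \(\varepsilon>0\) and \(\sigma\). Consider the event that \([\rho_k-\varepsilon,\rho_k]\) lies in stretch \(k\), lies to the right of \(\eta_k\), and has colour \(\sigma\). As \(\varepsilon\downarrow0\) and \(\sigma\) varies, these events cover almost every outcome that reaches stage \(k\). Condition on the Poisson processes, on \(B\) before this interval, and on its Brownian bridge over the interval. The remaining increment \(\xi=B(\rho_k)-B(\rho_k-\varepsilon)\) has a density. On our event the route does not depend on \(\xi\), and

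\[
X(\theta)=X_0(\theta)+\nu(\theta)\xi,\qquad \nu(\theta)\ge1,
\]

where \(X_0\) and \(\nu\) are fixed by the conditioning. Thus \(X\) is almost surely not a tie at the countably many times when the route is at an endpoint of an arc, at an \(\eta_j\) with \(j\le k\), or at an earlier \(\delta_j\).

Now move \(\xi\) along a line whose direction lies in \(C_\sigma\). The exit time from \(\overline C_\sigma\) at one parameter value is at most the exit time from \(C_\sigma\) at every larger value. The two exit times can therefore differ for only countably many values on the line. This gives (C).

Finally, let \(j\) be the largest index of a stretch met by the loop. A jump from a tie leads to a later stretch, so the loop passes through \(\rho_j\). All its jumps land in stretches of index at most \(j\), so it is already the route of replay \(j\). The same conditioning at stage \(j\) shows that \(D\) is not a tie. Since \(X\) stays in \(C_\sigma\) for arbitrarily many laps, \(D\in\overline C_\sigma\). Hence \(D\in C_\sigma\). ∎

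**Lemma 3.** *There is \(\chi=\chi(s)\in(0,1)\) such that \(\Pr(K>J)\le J^{-\chi^N/6}\) for all \(J\ge1\).*

*Proof.* Condition on all the \(\rho_j\) and on the stages before \(k\). Choose \(\sigma\) with \(Y_k\in\overline C_\sigma\), and put \(\ell=\rho_k-\rho_{k-1}\). By scaling and independence between agents, the event

\[
\left|B_{il}(\rho_{k-1}+\ell u)-B_{il}(\rho_{k-1})-15\sqrt\ell\,u\,\mathbf 1_{\{l=\sigma_i\}}\right|\le\sqrt\ell
\quad\text{for all } i,\ l,\ u\in[0,1] \tag{6}
\]

has probability \(\chi^N\) for some \(\chi(s)\in(0,1)\).

Suppose that (6) holds and that \(\eta_k\) lies in the middle third of the stretch. Then \([\eta_k,\rho_k]\) has colour \(\sigma\), and the increment of \(B\) across it lies in \(C_\sigma\). The route repeats this arc forever with \(X\in C_\sigma\), so \(K=k\).

This happens with conditional probability \(\chi^N(1-\rho_{k-1}/\rho_k)/3\). The ratios \(\rho_{k-1}/\rho_k\) are independent, with distribution functions \(x^{2k-2}\). Therefore

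\[
\Pr(K>J)\le\prod_{k\le J}\left(1-\frac{\chi^N}{3(2k-1)}\right)\le J^{-\chi^N/6}. \qquad ∎
\]

It remains to show that the actual game follows this construction. We realize the convergence of Lemma 1 almost surely, and call a maximal interval of fresh times a *run*.

**Lemma 4.** *For each \(k\), the following holds on \(\{K\ge k\}\), outside an event of vanishing probability.*

*Run \(k\) carries the indices from \(n\rho_{k-1}+o(n)\) to \(n\rho_k+o(n)\), with scores \(\sqrt{Nn}\,(Y+o(1))\). The game then follows the route of replay \(k\), apart from \(o(n)\) steps, with scores \(\sqrt{Nn}\,(X+o(1))\).*

*If \(K>k\), it starts run \(k+1\) by leaving a history \(x_p\) with \(p=n\delta_k+o(n)\). If \(K=k\), it freezes on a cycle of length \(n\Lambda+o(n)\).*

*Proof.* We use induction on \(k\). Some care is needed because the first histories of a run contain old digits.

Let \(S_1=\beta\). If replay \(k\) leaves \(x_p\) by producing \(-\beta_p\), let \(S_{k+1}\) consist of the last \(m-1\) digits of \(x_p\), then the *departure digit* \(-\beta_p\), then the digits of \(\beta\) not yet used. Write \(S'_k\) for \(S_k\) cut at the end of run \(k\). The histories of run \(k\) are windows of length \(m\) in \(S'_k\). A word is *mixed* if it contains the departure digit. We add the following statement to the induction.

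(E) *For each fixed \(d\), with probability tending to 1, no mixed word of length \(m-d\) in \(S_{k+1}\) occurs in \(S'_1,\dots,S'_k\), or occurs a second time in \(S_{k+1}\).*

Consider first run \(k\). By (E) with \(d=0\), it can end only through a repeat of class 0 in \(\beta\). By (R1), the previous repeat does not extend far enough to end it. The coordinates \(\eta_k,\rho_k\) are distinct from all earlier stretch boundaries, so the \(k\)-th repeat does end it. Equation (2) and Lemma 1 give the scores along the run.

Consider next the replay. Wherever \(X\) and \(Y\) both have colour \(\sigma\), the game reproduces the old signs and score increments exactly. Near the end of an arc, or near \(\delta_k\), the current and original profiles may differ. By (R3), the resulting error is \(O(m^2)=o(\sqrt n)\) for as long as the game follows the old run.

In each case of Lemma 2, there are intervals arbitrarily close to the right of \(\delta_k\) on which one profile is \(\sigma\) and the other is not. Each such interval contains more than \(m^2\) indices for large \(m\). By (R3), the game leaves the old run at an index \(p=n\delta_k+o(n)\). Here \(x_p\) is a window of \(\beta\), since \(\delta_k\) is not a stretch boundary.

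When rule 3 applies, the game passes through a history shared with replay \(j\) just before the blocking point. Both have profile \(\sigma\) from there until the departure of replay \(j\). They therefore move identically, and the game enters run \(j+1\).

If \(K=k\), the game completes a lap with scores in \(C_\sigma\) and total increment \(\sqrt{Nn}\,(D+o(1))\in C_\sigma\). Since \(C_\sigma+C_\sigma\subset C_\sigma\), it repeats this lap forever.

Finally we prove (E). A mixed word \(w\) consists of a suffix \(v\) of \(x_p\), the digit \(-\beta_p\), and \(h-1\) new digits, for some \(h\ge1\). Given the past at departure, the new digits are fair coins. Fix a large constant \(h_0\), and look for \(w\) in \(S'_1,\dots,S'_k\).

- Suppose \(h\le h_0\). An occurrence of \(w\) gives a second occurrence of \(v\), followed by \(-\beta_p\). By (E) for the earlier strings, this occurrence is not mixed. It is thus a block of \(\beta\), or a copy of a block located at some \(\delta_j\ne\delta_k\). Either way, there is a repeat of class at most \(d+h_0\) with a coordinate at \(\delta_k\). Lemma 2 allows only the repeat \((\eta_k,\rho_k)\) in case (A). But then the second occurrence ends at or beyond the last digit of \(S'_k\), so no digit of \(S'_k\) follows it.

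- Suppose \(h_0<h\le m/10\). By (R1), \(v\) occurs at most 20 times in \(\beta\). At most 10 further occurrences start among the first \(m\) positions of each \(S'_j\). The total probability for this range is at most \((20+10k)\sum_{h>h_0}2^{1-h}\).

- Suppose \(h>m/10\). Reveal all but the last \(\lfloor m/10\rfloor\) digits of \(w\). The revealed word has length at least \(0.8m\), so it occurs at most \(20+km\) times. The total probability for this range is \(O(m^22^{-m/10})\).

Letting \(m\to\infty\) and then \(h_0\to\infty\) excludes these occurrences. It also excludes occurrences in the copied part of \(S_{k+1}\).

For any other pair of occurrences in \(S_{k+1}\), each new digit of the later occurrence is prescribed by earlier digits. If that occurrence consists entirely of new digits, the total probability is \(O(nm2^{-m})\). If it is mixed and has at least \(m/10\) new digits, the total probability is \(O(m^22^{-m/10})\). In the remaining case, \(x_p\) contains a periodic block forbidden by (R1). ∎

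We can now read off the long-run behaviour. Lemmas 3 and 4 give the freezing and the time scales in (a). The construction uses only the Poisson processes and the differences \(B_{il}-B_{il'}\). These are independent of \(B_0\) and of the row means of \(B\). Conditionally on them, the increment \(V\) of \(B_0\) around the loop and the sum \(\sum_i\bar D_i\) are centred Gaussians, with variances \(\Lambda\) and \(N\Lambda/s\).

The mean return on the cycle, multiplied by \(\sqrt n=2^{m/4}\), tends to \(\sqrt N\,V/(\lambda\Lambda)\), which is almost surely nonzero. Since the cycle has length greater than one, it contains returns of both signs. This proves (a).

On the cycle, \(\sum Q(t-1)Q(t)\) equals the total score increment of the strategies in use. By (R2), (R3) and (5), the increment of \(\lambda W_M\) per lap, divided by \(\sqrt{Nn}\), converges to

\[
\gamma\sqrt N\,\Lambda-\sqrt\Lambda\,Z-\sum_i\bar D_i. \tag{7}
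\]

The trading gain during the transient, or during an incomplete lap, is \(O(\sqrt n)\) in probability. Indeed, up to \(O(m^2)\), it is a sum of a tight number of increments of the martingale \(\sum Q_{q-1}Q_q\). For finite \(\gamma\), the corresponding spread income is also \(O(\sqrt n)\). For \(\gamma=\infty\), it can only help the market-maker.

When \(T/n\to\infty\), the sign of \(W_M(T)\) therefore agrees with that of (7) with probability tending to 1. Averaging over \(\sum_i\bar D_i\) gives (4). Since \(D\in C_\sigma\), we have \(Z>0\), and (b) follows.

For (c), we must show that the dynamics seldom selects a loop with small \(Z\). We do so by counting all possible cycles.

Fix a profile and a length \(L\). A cycle with a marked starting point is specified by its word of \(L\) signs, and its \(L\) distinct histories carry independent tables. Different words correspond to disjoint events for a sequence of \(L\) independent tables. Hence the expected number of cycles with any rotation-invariant property is at most \(1/L\) times the probability that \(L\) independent tables, arranged cyclically, have that property.

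For such tables, \((NL)^{-1/2}\sum_j\mathbf a_{j-1}Q_j\) tends to a standard Gaussian array \(g\). Put \(R_i=\max_lg_{il}-\bar g_i\). Summing over profiles and lengths, and using Lemma 4 and the exponential Markov inequality, gives

\[
\Pr\!\left(Z<\varepsilon N,\ J^{-6}<\Lambda<J\right)
\le 7s^N\ln J\,\Pr\Big(\sum_iR_i<\varepsilon N\Big)
\le 7\ln J\,\big(se\,\mathbb E e^{-R_1/\varepsilon}\big)^N. \tag{8}
\]

Since \(R_1>0\) almost surely, we can choose \(\varepsilon=\varepsilon(s)\) so that \(se\,\mathbb Ee^{-R_1/\varepsilon}\le\chi e^{-2}\). Take \(J=\lceil\exp(6N\chi^{-N})\rceil\). Then (8) is at most \(49Ne^{-2N}\), and Lemma 3 gives \(\Pr(K>J)\le e^{-N}\).

Also \(\Pr(\rho_J\ge J)\le\mathbb E\rho_J^2/J^2=4/J\). If \(K\le J\) and \(\rho_J<J\), then \(\Lambda<J\). The loop contains an arc joining two coordinates of \(\Xi_0\). Thus \(\Lambda\le J^{-6}\) would force two coordinates of points in \([0,J]^2\) to lie within \(J^{-6}\) of each other. The expected number of such pairs is \(O(J^{-3})\). Altogether,

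\[
\pi(0)\le\Phi(-\varepsilon\sqrt{sN})+O(e^{-N}).
\]

Together with \(\pi(0)<1/2\) for every \(N\), this proves the upper bound in (c).

For the lower bound, use the freezing event of Lemma 3 at \(k=1\), which has probability \(\chi^N/3\). On it, \(\Lambda\ge\ell/3\) and each row of \(D\) has range at most \(14\sqrt\ell\), so \(Z\le25N\). Therefore \(\pi(0)\ge\frac13\chi^N\Phi(-25\sqrt{sN})\ge e^{-CN}\). The theorem is proved.

A long memory thus destroys the stubborn majority, but the agents find another way to cooperate. They wander until they meet a cycle on which every agent's current strategy is her best, and this selection biases their joint gain upward. The gain per step is only of order \(2^{-m/4}\), so any fixed positive spread absorbs it and produces a phase in which the market-maker almost always wins. Without a spread, his winning probability passes from \(1/2\) at short horizons to \(e^{-\Theta(N)}\) at long ones. The crossover lies at \(m\approx2\log_2T\) and moves to infinity with the horizon.

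These results hold at fixed \(N\) as \(m\to\infty\). The convergence may be very slow for large \(N\), and we make no quantitative claim about the simulations of [2] at \(N=101\) and \(m\le11\). Parts (a)–(c) use the scores (2); they do not cover scoring the one-position game by order flow. Wealth is measured throughout by (3), rather than in currency. Part (d) holds for every scoring rule based on past play. The regime in which \(2^m\) is proportional to \(N\) remains open.
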